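\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Regular vacuum cores for Levi-Civita spacetimes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Levi-Civita spacetimes in $(4+N)$ dimensions are the far field of a regular static vacuum solution. For every $N$, this happens if and only if the mass parameter is nonnegative. The main step is to show that every Riemannian Kasner metric is the asymptotic model of a complete Ricci-flat manifold, however many of its exponents are negative. The construction surrounds a periodic Weyl solution with walls of small Kaluza-Klein bubbles, each of which adds one contracting direction.
\end{abstract}

{\bf Introduction:} The diagonal, static, cylindrically symmetric vacuum metrics in $(4+N)$ dimensions were obtained by Ponce de Leon \cite{PdL}. They are
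\begin{equation}\label{LC}
dS^2=-\rho^{2m}dt^2+\rho^{2\kappa}(d\rho^2+dz^2)+{\cal C}^2\rho^{2(1-m-w)}d\phi^2+\sum_{i=1}^N\rho^{2w_i}dl_i^2 ,
\end{equation}
where $w=\sum w_i$ and $2\kappa=m^2+(1-m-w)^2+\sum w_i^2-1$. In terms of the proper distance $r\propto\rho^{1+\kappa}$, this is a Kasner metric. Its $n=N+3$ exponents $p=(m,\kappa,1-m-w,w_i)/(1+\kappa)$ satisfy
\begin{equation}\label{Kasner}
\sum p_i=\sum p_i^2=1 .
\end{equation}
The family has been extended to include a cosmological constant \cite{ST,GP} and a Maxwell field \cite{DKC}. Unless it is flat, (\ref{LC}) has a naked singularity at $\rho=0$, which is usually replaced by matter \cite{BSW}.

It can sometimes be replaced by vacuum. In four dimensions, the periodic black holes of Myers \cite{Myers} and of Korotkin and Nicolai \cite{KN} have a Levi-Civita far field. Khuri, Weinstein and Yamada \cite{KWY}, and these authors with Reiris \cite{KRWY}, found higher-dimensional black holes and solitons with this behavior in the generalized Weyl class \cite{ER}. Kasner ends also appear in the classifications of static black holes \cite{Reiris} and of gravitational instantons \cite{LZ}, and in the recent examples of Ozuch \cite{Ozuch}.

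All these examples have at most one negative exponent, whereas (\ref{Kasner}) allows up to $n-2$. The restriction is forced by symmetry. On a Ricci-flat manifold the squared length of a Killing field is subharmonic, so it cannot tend to zero at infinity. A regular interior must therefore break the symmetry along every contracting direction, and a Weyl metric breaks only one. We remove the restriction.

\medskip\noindent
{\bf Theorem 1.} {\it Let $p\in\mathbb R^n$ satisfy (\ref{Kasner}). There is a smooth, connected, complete Ricci-flat manifold of dimension $n+1$ which outside a compact set is $(r_0,\infty)\times T^n$, and on which
\[
|\nabla^j(g-g_p)|=O(r^{-3-j})\quad(j\ge0),\qquad g_p=dr^2+\sum c_i^2r^{2p_i}dx_i^2,
\]
for some constants $c_i>0$.}

\medskip
Call a static vacuum metric $-V^2dt^2+g_\Sigma$ {\it regular} if $\Sigma$ is smooth, connected and complete, with one end and a compact, possibly empty, boundary, and if $V>0$ in the interior while $V=0$, $dV\ne0$ on the boundary. It has {\it far field} (\ref{LC}) if the relative difference of the two metrics tends to zero on the end, with $z$ and the $l_i$ periodic.

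\medskip\noindent
{\bf Theorem 2.} {\it Let $N\ge0$, and let $m,w_1,\dots,w_N$ be given. The metric (\ref{LC}) is, for some choice of $\cal C$ and of the periods, the far field of a regular static vacuum solution if and only if $m\ge0$. The solution can be taken to be a black hole if $m>0$, and geodesically complete if $m=0$.}

\medskip
The proof has three parts. First, we recall the Weyl solutions with one negative exponent. Second, we surround such a core with doubly periodic walls of small bubbles. Third, we correct the resulting metric to an exact solution.

Several ideas come from earlier work. Across a wall the exponents undergo the reflection familiar from cosmological billiards \cite{BKL,DHN}. Sheets of Taub-NUT bubbles join collapsed regions in the hyperk\"ahler construction of \cite{HSVZ}. Small Schwarzschild metrics are glued, subject to a balance condition, in \cite{Hintz,LR}. Twisted identifications of the kind used below occur in \cite{DGGH}.

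\medskip

{\bf The core:} Circles with $p_i=0$ split off as flat factors, so we discard them. If no exponent is negative, only $p_1=1$ remains and the flat plane proves Theorem 1.

Next let $q$ satisfy (\ref{Kasner}), with $q_j<0$ and all other entries positive. Put $f_i=q_i/(1-q_j)$ for $i\ne j$, so that $\sum f_i=1$, and number these directions $1,\dots,n-1$. Divide the $z$-axis, with period one, into rods of types $1,2,\dots,n-1,n-2,\dots,2$. Do this symmetrically under $z\to-z$, with type $i$ filling the fraction $f_i$. Let $U_i$ be the periodic harmonic function on $\mathbb R^3$ which behaves as $\log\rho$ at the rods of type $i$ and as $f_i\log\rho$ at infinity. Then $\sum U_i=\log\rho+{\rm const}$, and the metric
\begin{gather}\label{Weyl}
g=e^{2\psi}(d\rho^2+dz^2)+\sum_{i\ne j}e^{2U_i}dx_i^2,\\
\psi_\rho=\frac\rho2\sum(U_{i,\rho}^2-U_{i,z}^2)-\frac1{2\rho},\qquad \psi_z=\rho\sum U_{i,\rho}U_{i,z}\nonumber
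\end{gather}
is Ricci-flat \cite{ER}. Since $\psi_z$ is odd in $z$, $\psi$ is periodic. Each type has one rod, or two mirror-image rods, per period, so the additive constants in the $U_i$ remove all conical singularities. The metric is then smooth, as in \cite[Section 4]{KRWY}.

Up to terms exponentially small in $\rho$, the end is Kasner with exponents $q$ and $x_j\propto z$. We call this solution the {\it core}. It depends smoothly on $q$, and we may close it up after any number of periods in $z$. It proves Theorem 1 when exactly one exponent is negative.

\medskip

{\bf The walls:} Suppose from now on that $p$ has $k+1\ge2$ negative entries. Take $x_i\in\mathbb R/\mathbb Z$, and for $y=(\alpha,b_1,\dots,b_n)$ write
\begin{equation}\label{ansatz}
g[y]=e^{2\alpha}du^2+\sum e^{2b_i}dx_i^2 .
\end{equation}
For $K\in\mathbb R^n$ put $H=\sum K_i$ and $\hat K=(H,K)$. Call $K$ {\it null} if $H>0$ and $\sum K_i^2=H^2$. If $y$ is affine in $u$ with slope $\hat K$ and $K$ is null, then $g[y]$ is Kasner with exponents $K/H$ and $r=e^\alpha/H$. Here $u$ is the harmonic radial coordinate used in \cite{PdL}.

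At least two entries of $p$ are positive. Choose one of them, $p_A$. For Theorem 2 we choose $A$ different from the time direction. Label the negative directions $B,s_1,\dots,s_k$ so that
\[
p_{s_k}\ge p_B\ge p_{s_a}\qquad(a<k).
\]
The remaining directions are {\it spectators}. Let $(j_a,l_a)$ be $(A,B)$ when $k-a$ is even and $(B,A)$ when it is odd, so that $l_a=j_{a-1}$. Starting from $K^k=p$, define
\begin{equation}\label{reflect}
K^{a-1}=K^a-\mu_a\nu_a,\qquad \nu_a=e_{j_a}-e_{l_a}-e_{s_a},\qquad \mu_a=H^a+K^a_{j_a}-K^a_{l_a}-K^a_{s_a}.
\end{equation}
This is a reflection for the quadratic form $\sum K_i^2-H^2$, and $H^{a-1}=H^a+\mu_a$. We omit the subscript $a$ on $j,l,s$ when it is clear.

By downward induction, $K^a_j>0>K^a_l$ and $K^a_s=p_s<0$. Indeed, these signs give $\mu_a>0$ and
\begin{gather*}
K^{a-1}_j=K^a_l+K^a_s-H^a<-1,\\
K^{a-1}_l=H^a+K^a_j-K^a_s>0,\qquad K^{a-1}_s=H^a+K^a_j-K^a_l>0 .
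\end{gather*}
Thus every $K^a$ is null, and the only negative entry of $K^0$ is $K^0_{j_1}$. We use the core with $q=K^0/H^0$. We shall need the inequalities
\begin{gather}
K^{a-1}_{s}\ge K^{a-1}_{l},\label{in1}\\
2K^{a-1}_l-H^{a-1}=p_A+p_B-p_{s_a}>\max\{K^{a-1}_j,\ p_{s_c}\ (c<a)\}.\label{in2}
\end{gather}
The first is equivalent to $p_{s_a}\ge K^a_l$. This holds for $a=k$ by the labeling, and for $a<k$ because $K^a_l<-1$. The equality in (\ref{in2}) holds because (\ref{reflect}) preserves $K_A+K_B$. The common value exceeds $K^{a-1}_j$ by $H^a+K^a_j-2p_{s_a}>0$, and it exceeds $p_{s_c}$ because $p_B\ge p_{s_c}$.

We now place $k$ walls at $u_1<\dots<u_k$, and set $u_0=0$, $u_{k+1}=\infty$. In {\it neck} $a$, between $u_a$ and $u_{a+1}$, the function $y=y^a$ is affine with slope $\hat K^a$. The function $y^0$ describes the end of the core, with $r=e^{H^0u}$, and for now the pieces join continuously.

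Each non-spectator circle, of length $P_i=e^{b_i}$, is divided into $J_i$ parts of length $\ell_i=P_i/J_i$. For spectators put $\ell_i=0$. The integer $J_{j_1}$ is the number of periods of the core, so $\ell_{j_1}$ does not depend on it. The bubbles of wall $a$ lie at
\[
u=u_a,\qquad J_lx_l\in\mathbb Z,\qquad J_sx_s\in\mathbb Z,
\]
and extend along all other directions. At each bubble the circle generated by a primitive lattice vector $v_a$ will shrink to a point. We take
\begin{equation}\label{va}
v_1=\partial_{j_1},\qquad v_a=L_a\partial_{j_a}+(-1)^{J_{s_a}x_{s_a}}\,\partial_{s_1}\quad(a\ge2).
\end{equation}
The large integers $L_a$ make the bubbles thick compared with the other spacings, which keeps out the Gregory-Laflamme modes \cite{GL}. The alternating sign preserves reflection symmetry on average. The bubbles produce the jump (\ref{reflect}) if
\begin{equation}\label{match}
\mu_a=\frac{e^\alpha|v_a|}{2\ell_l\ell_s}\qquad\text{at }u=u_a .
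\end{equation}

Fix a large $\Lambda$, let $T\to\infty$, and put $T_a=\Lambda^aT$. Below, $C$ and $\delta$ denote positive constants independent of $T$. Set $J_{l_1}=\lceil T\rceil$, and for $a=1,\dots,k$ proceed as follows. Put $u_a=u_{a-1}+T_{a-1}$. Choose an even $J_{s_a}$ with $\frac12\le\ell_s/\ell_l\le2$ at $u_a$. Choose $L_a$, or $J_{j_1}$ when $a=1$, to satisfy (\ref{match}) as nearly as possible. Finally, move $u_a$ by $o(1)$ so that (\ref{match}) is exact.

\medskip\noindent
{\bf Lemma 1.} {\it These choices are possible, and all $J_i\to\infty$. At $u_a$ we have
\[
e^{-CT}\le\eps_a:=\ell_le^{-\alpha}\le e^{-\delta T},\qquad \ell_i=o(|v_a|)\quad(i\ne l_a,s_a),
\]
and, for $a\ge2$, also $P_{j_a}+P_{s_1}\le e^{-\delta T}|v_a|$.}

\medskip\noindent
{\it Proof.} Put $T_{-1}=\log T$. The logarithm of a ratio of lengths fixed before step $a$ is $O(T_{a-2})$ on $[0,u_{a-1}]$, uniformly in $\Lambda\ge2$. If its slope in neck $a-1$ is nonzero and $\Lambda$ is large, that slope therefore determines its size at $u_a$. Since $K_l^{a-1}<H^{a-1}$, this gives the bounds on $\eps_a$.

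By (\ref{in1}), $P_{s_a}/\ell_{l_a}$ does not decrease in neck $a-1$. For $a\ge2$ it increases exponentially in neck $a-2$, where the slope of $b_{s_a}$ is positive and that of $b_{l_a}=b_{j_{a-1}}$ is negative. For $a=1$ it is at least $T/C$. Hence $J_{s_a}$ can be chosen, and it tends to infinity.

The length required of $v_a$ is comparable to $\ell_l^2e^{-\alpha}$. By (\ref{in2}) it is exponentially larger than $\ell_{j_1}$ when $a=1$, and than $P_{j_a}$ and all $P_{s_c}$, $c<a$, when $a\ge2$. So the integer that fixes $|v_a|$ is large, and (\ref{match}) holds up to a factor $1+o(1)$. The logarithm of its right side has slope $-\mu_a+o(1)$, which permits the final adjustment.

It remains to treat $i=s_c$ with $c>a$. The slopes just used show that $\ell_{s_c}/\ell_{l_c}$ is $O(1)$ at $u_{c-1}$, and at most $Ce^{-\delta T_{c-2}}$ at $u_{c-2}$, with $\delta$ independent of $\Lambda$. The first bound settles $a=c-1$, because $l_c=j_a$. The second settles $a\le c-2$, because the other factors involved are $e^{O(T_{c-3})}$. $\Box$

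\medskip
Let $\sigma_i$ be the reflection $x_i\to-x_i$, and let $\tau_i$ be the translation by $1/J_i$. In the group generated by these and by all spectator translations, let $\Gamma$ be the subgroup preserving the lines $\mathbb Rv_a$ at all bubbles. For $a\ge2$, each of $\sigma_{j_a}$, $\sigma_{s_1}$, $\tau_{s_a}$ exchanges the two lines used in wall $a$, and the other generators preserve them. It follows that:
\begin{itemize}
\item $\Gamma$ contains every $\tau_i^2$, and every $\sigma_i$ composed with suitable $\tau_{s_c}$. In particular, an invariant tensor that is independent of the $x_i$ is diagonal.
\item $\Gamma$ is transitive on the bubbles of each wall.
\item Up to translations along the bubbles, $\Gamma$ contains $\sigma_{l_a}$, $\sigma_{s_a}$, and a map that fixes $x_{l_a},x_{s_a}$ and reverses $v_a$. This map is $\sigma_{j_a}\sigma_{s_1}$ for $a\ge2$, and $\sigma_{j_1}$ for $a=1$.
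\end{itemize}
From now on all tensors are $\Gamma$-invariant.

\medskip

{\bf The approximate solution:} Near wall $a$ we use {\it local units}. We rescale so that $e^\alpha=1$ at $u_a$, and set $\xi_0=u-u_a$ and $\xi_i=P_i(u_a)x_i$, with the values taken from the inner neck. In these coordinates $y^{a-1}$ vanishes at $\xi_0=0$. We write $\eps=\eps_a$.

We introduce parameters $\theta=(d_a,d_a')_{a=1}^k\in\mathbb R^{2nk}$, with $|\theta|\le\eta$ and $\eta$ exponentially small in $T$. Keeping all the integers fixed, we replace the junction conditions by (\ref{match}) and
\begin{equation}\label{junction}
y^a-y^{a-1}=\mu_a\xi_0\,\hat\nu_a+\eps\,(0,d_a)+\xi_0\,\hat d_a' .
\end{equation}
These are solved as follows. Keep $K^k=p$. Going inward, the condition that $K^{a-1}$ be null determines $\mu_a$ as a simple root. Then $K^0$ determines the core and $y^0$. Going outward, (\ref{match}) determines $u_a$ and (\ref{junction}) determines $y^a$. The slopes, the $u_a$ and the values of $y$ depend continuously on $\theta$ and change by $O(T\eta)$.

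Let $M=|v_a|/8\pi$, which is comparable to $\eps^2$. Let $R$ be the Euclidean distance in $(\xi_0,\xi_l,\xi_s)$ to the nearest bubble. Let $\Phi$ be the periodic potential of point masses $M$ at the bubbles. By (\ref{match}), $\mu_a=4\pi M/\ell_l\ell_s$, so we may normalize $\Phi$ by
\[
\Phi=\frac MR+O(\eps)\quad(|\xi_0|\le2\eps),\qquad \Phi=-\frac{\mu_a}2|\xi_0|+O(\eps e^{-\delta|\xi_0|/\eps})\quad(|\xi_0|\ge\eps).
\]
Let $\chi(\xi_0)$ rise from $0$ to $1$ on $[\eps,2\eps]$. Near the wall we use $g[y]$ with
\begin{equation}\label{wall}
y=y^{a-1}+\Big(\frac{\mu_a}2\xi_0-\Phi\Big)\hat\nu_a+\chi\,\big(\eps\,(0,d_a)+\xi_0\hat d_a'\big).
\end{equation}
We cut off the exponentially decaying part of $\Phi$ at $|\xi_0|\sim\eps^{3/4}$. Beyond that distance, $y$ equals $y^{a-1}$ or $y^a$. Likewise, we cut the core off to its Kasner asymptote at $u=u_1/8$.

Fix a small $\gamma>0$ and put $R_*=\eps^{1+\gamma}$. On $R_*\le R\le2R_*$ we interpolate to the metric
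\begin{equation}\label{bubble}
\Big(\frac{2R-M}{2R+M}\Big)^2d\tau^2+\Big(1+\frac M{2R}\Big)^4(d\xi_0^2+d\xi_l^2+d\xi_s^2)+|d\xi_\perp|^2,\qquad R\ge\frac M2 .
\end{equation}
Here $\tau$ is the Euclidean coordinate along $v_a$, and $\xi_\perp$ denotes the remaining orthogonal coordinates. Locally this is the Riemannian Schwarzschild metric times a flat factor. It closes smoothly at $R=M/2$, because $v_a$ is primitive and has length $8\pi M$.

The result is a complete $\Gamma$-invariant metric $g_\theta$. Moving the walls and bubbles back by equivariant diffeomorphisms, we regard the $g_\theta$ as a continuous family on one manifold.

We measure tensors with a length scale $\varrho$ and a weight $\omega$, both smoothed at the transitions. For $|\xi_0|\le1$, in local units,
\[
\varrho=R,\qquad \omega=\eps^{5/4}R^{-1/4}.
\]
Elsewhere $\varrho=e^\alpha$, and $\varrho=1$ on the compact part of the core. In neck $a$, $\omega$ is the maximum of $\eps_c^{5/4}e^{-3H^a|u-u_c|}$ over the adjacent walls $c$. For $1\le a<k$, let $u_a^*$ be the point where $\omega$ is least. Since $0<\log(\eps_a/\eps_{a+1})<H^aT_a$, this point is at least $T_a/4$ from both walls. In neck $0$ we put $u^*_0=u_1/2$, and for $u\le u_0^*$ we instead take $\omega$ proportional to $r^{3/2}$, constant on the compact part. Note that $\sup\omega\le C\max\eps_a^{3/4}$.

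For a metric perturbation $h$, let $\|h\|$ be the supremum of the scale-invariant $C^{2,1/2}$ norm of $h/\omega$ on local covers of balls of radius comparable to $\varrho$. For a source $f$, let $\|f\|'$ be the corresponding $C^{0,1/2}$ norm of $\varrho^2f/\omega$. At the scale $\varrho$, the metrics $g_\theta$ have bounded geometry on these covers, and $g_\theta-g_0=o(1)$ with all derivatives. Put $\zeta_1=\eps\chi''$ and $\zeta_2=(\xi_0\chi)''$.

\medskip\noindent
{\bf Lemma 2.} {\it For some $\delta>0$, uniformly in $\theta$,
\[
\Big\|\Ric(g_\theta)+\sum_{a,i}(d_{ai}\zeta_1+d'_{ai}\zeta_2)(d\xi_i^2+d\xi_0^2)\Big\|'\le Ce^{-\delta T}.
\]}

\noindent
{\it Proof.} Linearize (\ref{wall}) about the flat metric. The affine terms contribute nothing. The term in $\Phi$ is the linearized Schwarzschild field, so it contributes nothing either. The term in $\chi$ gives the sum displayed.

For $R\ge R_*$ and $|\xi_0|\le2\eps$, the nonlinear remainder is $O(\eps^4/R^4)$, which has norm $O(\eps^{1-2\gamma})$. For $|\xi_0|\ge2\eps$ the affine part is exactly Ricci-flat, and the remainder $O(e^{-\delta|\xi_0|/\eps})$ has norm $O(\eps)$.

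At $R\sim R_*$, the metrics (\ref{wall}) and (\ref{bubble}) differ by $O(\eps+M^2/R^2+\vartheta M/R)$, where $\vartheta$ is the angle between $v_a$ and $\partial_{j_a}$. By Lemma 1, $\vartheta\le Ce^{-\delta T}$. So the difference is $O(\eps)$ if $\gamma$ is small, and the interpolation error has norm $O(\eps^{\gamma/4})$. The other cutoffs give errors smaller than any exponential in $T$. $\Box$

\medskip
We now fix $\delta$ and take $\eta=e^{-\delta T/2}$.

\medskip

{\bf The linearized equations:} Write $\delta^*$ for the symmetrized derivative, $\beta h=-\dv h+\frac12d\tr h$ for the Bianchi operator, and $\Delta_L$ for the Lichnerowicz Laplacian. On a Ricci-flat background, $\Ric'(h)+\delta^*\beta h=\frac12\Delta_Lh$. We invert $\Delta_L$ on four models and then patch the inverses.

We begin with modes that oscillate rapidly. Suppose a torus acts isometrically on a model, preserving $\varrho$ and $\omega$. We say that $\Gamma$ is {\it fine} in the torus, on a given region, if each element of the torus differs from an element of $\Gamma$ by the unit-time flow of a Killing field $X$ with $|X|/\varrho+|\nabla X|=o(1)$ there.

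\medskip\noindent
{\bf Lemma 3.} {\it If $f$ has zero average over the torus, there is an $h$, linear in $f$, with $\|h\|\le C\|f\|'$ and with $\|\Delta_Lh-f\|'=o(1)\|f\|'$ wherever $\Gamma$ is fine.}

\medskip\noindent
{\it Proof.} Solve $(\nabla^*\nabla+C_0\varrho^{-2})h=f$. For large fixed $C_0$, the weight $\omega$ is a supersolution. Kato's inequality, the maximum principle and Schauder estimates give a unique solution with $\|h\|\le C\|f\|'$. By uniqueness, $h$ is $\Gamma$-invariant and has zero average, and so does $\nabla h$. Where $\Gamma$ is fine, integration along the flows of the fields $X$ gives $|h|+\varrho|\nabla h|=o(\omega)\|h\|$. Finally, $\Delta_Lh-f$ is a zeroth-order expression in $h$ with coefficients $O(\varrho^{-2})$. $\Box$

\medskip
By Lemma 1, $\Gamma$ is fine in the rotations of the core, and in the translations along the bubbles near each wall. The ratios $\ell_ie^{-\alpha}$ decrease with $u$, so $\Gamma$ is also fine in the full torus $T^n$ in the necks, far from the core and for $|\xi_0|\gg\eps$. In each model it therefore suffices to treat sources invariant under the corresponding torus.

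\medskip
$\bullet$ {\it The necks.} An invariant tensor has diagonal orthonormal components ${\bf h}=(h_0,h_1,\dots,h_n)$ depending only on $u$. The sectional curvatures of the coordinate planes are $e^{-2\alpha}K_i(H-K_i)$ and $-e^{-2\alpha}K_iK_{i'}$. They give
\begin{equation}\label{ode}
e^{2\alpha}\Delta_L{\bf h}=-{\bf h}''+2({\bf k}\cdot{\bf h})\,{\bf k},\qquad {\bf k}=(H,-K),\qquad |{\bf k}|^2=2H^2 .
\end{equation}
The homogeneous solutions are affine in $u$ and orthogonal to $\bf k$, or equal to $e^{\pm2Hu}{\bf k}$. We solve (\ref{ode}) with zero Cauchy data at $u_a^*$, or at infinity when $a=k$. In neck $0$ we do this only for sources supported in $u\ge u_0^*$. The weight grows at the rate $3H>2H$ toward the walls, and near a wall $|\xi_0|^{-9/4}$ integrates twice to $|\xi_0|^{-1/4}$. So this inverse is uniformly bounded.

\medskip
$\bullet$ {\it The core.} Invariant tensors descend to one period of the core.

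\medskip\noindent
{\bf Lemma 4.} {\it On tensors invariant under the rotations and all reflections, $\Delta_L$ has a bounded right inverse from weight $r^{-1/2}$ to weight $r^{3/2}$.}

\medskip\noindent
{\it Proof.} On the end, (\ref{ode}) and Lemma 3 provide a right inverse, since $3/2$ is not one of the indicial roots $0,\pm2$. So the range is closed and of finite codimension. By the Fredholm alternative in weighted spaces (cf.\ \cite{LM}), and since the volume element is $r\,dr$, it suffices to show that $\Delta_Lh=0$ and $h=O(r^{-3/2})$ imply $h=0$.

The trace and divergence of such an $h$ are harmonic and decay, so they vanish. Hence $\Ric'(h)=0$. Denote first variations by dots. By symmetry the varied metric is a metric on the orbit surface plus $\sum e^{2U_i}dx_i^2$, with $\dot U_i$ smooth and bounded. Define $\rho$ as a fixed multiple of $\prod e^{U_i}$, and $z$ by $dz=*d\rho$. The field equations say that the forms $\rho*dU_i$ are closed, and this persists to first order.

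By Stokes' theorem, the period of $\rho*dU_i$ at infinity equals the total $z$-length of the rods of type $i$. The decay of $h$ makes its variation zero. Rods of equal type are mirror images, so every rod keeps its length. Hence $\dot z$ is periodic, can be taken odd in $z$, and vanishes at all rod endpoints.

Define $X$ on the orbit surface by $X\rho=\dot\rho$ and $Xz=\dot z$. We have $\dot\rho=O(\rho)$. At a distance $D$ from an endpoint, $|d\rho|\sim D$, $\dot z=O(D^2)$ and $\partial_zU_i=O(D^{-2})$. So $X$ and $XU_i$ are locally bounded. At infinity, $\dot\rho/\rho$, $\dot z$ and ${\cal L}_Xg$ are $O(r^{-3/2})$, and $|X|=O(r^{-1/2})$.

Now $h-{\cal L}_Xg$ is a variation of (\ref{Weyl}) at fixed $\rho,z$. Its variations of the $U_i$ are bounded, harmonic off the axis of $\mathbb R^3/\mathbb Z$, and decaying. The axis is removable, so they vanish. The variation of $\psi$ is then constant, and it also decays. Thus $h={\cal L}_Xg$ off the rods.

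Since $\dv h=0$, the integral $\int|h|^2=2\int\langle h,\nabla X\rangle$ is a sum of boundary terms. Those at the rods vanish, because the rods have codimension two. The one at infinity is $O(r\cdot r^{-3/2}\cdot r^{-1/2})$. Hence $h=0$. $\Box$

\medskip
$\bullet$ {\it The bubbles.} On (\ref{bubble}), the function $F=\xi_0(1+M^2/4R^2)$ is smooth and harmonic. Let $Z=\chi_0(R/M)\nabla^2F$, where $\chi_0\ge0$ is a fixed nonzero cutoff of compact support.

\medskip\noindent
{\bf Lemma 5.} {\it On invariant tensors, $\Delta_L$ has a bounded right inverse from weight $R^{-9/4}$ to weight $R^{-1/4}$, modulo multiples of $Z$.}

\medskip\noindent
{\it Proof.} At infinity the operator is asymptotic to the Laplacian of $\mathbb R^3$. So it is Fredholm, and its cokernel consists of the solutions that are $O(R^{-3/4})$ \cite{LM}. Components with an index along $\xi_\perp$ are decaying harmonic functions or one-forms, and vanish by the maximum principle. What remains is a static, transverse traceless solution $h$ of $\Ric'(h)=0$ on Schwarzschild. It is a finite sum of spherical harmonics.

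We use the linearized uniqueness of the Schwarzschild metric \cite{RW}, in the form \cite[Theorem 8.1]{HHV}: each harmonic of a stationary solution that is regular at the horizon and decays like a power of $R$ is a variation of the Kerr parameters plus ${\cal L}_Xg$, with $X$ stationary and of sublinear growth.

Staticity excludes rotation and lets us take $X$ static. Smoothness at $R=M/2$ with a fixed period of $\tau$ fixes the surface gravity, and hence the mass. So $h={\cal L}_Xg$, and $X$ is harmonic because $h$ is transverse traceless. A harmonic field of sublinear growth tends to a constant vector. The reflections in $\xi_l$ and $\xi_s$ force this vector to point along $\xi_0$. By the maximum principle, $X$ is a multiple of $\nabla F$. The cokernel is therefore spanned by $\nabla^2F$, and $\int\langle Z,\nabla^2F\rangle>0$. $\Box$

\medskip
$\bullet$ {\it The cells.} Here the model is flat $\mathbb R\times T^2$, with periods $\ell_l$ and $2\ell_s$, punctured at the bubbles. The operator is the ordinary Laplacian on each component. A source of size $R^{-9/4}$ is integrable at the punctures and has a finite first moment in $\xi_0$. The off-diagonal components have zero torus average, by symmetry.

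The moments $(\int\zeta\,d\xi_0,\int\xi_0\zeta\,d\xi_0)$ are $(0,-\eps)$ for $\zeta_1$ and $(1,0)$ for $\zeta_2$. Subtracting multiples of $\zeta_1,\zeta_2$ from each diagonal component, with coefficients $O(\|f\|')$, we make both moments of its average vanish. Convolution with the Green function then gives a solution of size $R^{-1/4}$. Indeed, the average is integrated twice from infinity, and the rest of the Green function decays exponentially on the scale $\eps$.

\medskip
We also impose finitely many conditions on the gauge form $W=\beta_{g_\theta}h$. Choose a partition of unity $\varphi_1(u),\dots,\varphi_k(u)$ on $u\ge u_0^*+1$, with $\varphi_a=1$ near wall $a$ and $\varphi_1=0$ for $u\le u_0^*-1$. Let these functions vary only in the {\it zones} $|u-u_a^*|\le1$, $0\le a<k$. In zone $a$ we require
\begin{equation}\label{gaugecond}
\int\varphi_{a+1}'\dv W\,du\,dx=0,\qquad \int\varphi_{a+1}'\big(e^{2\alpha}\dv W-2H^aW_u\big)du\,dx=0,
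\end{equation}
using the metric $g_\theta$. In zone $0$ we omit the second condition.

\medskip\noindent
{\bf Lemma 6.} {\it Let $\cal O$ be spanned by the tensors $\zeta_1d\xi_i^2$, $\zeta_2d\xi_i^2$ $(0\le i\le n)$ of all the walls, and by the sums $Z_a$ of $Z$ over the bubbles of wall $a$. For large $T$, every $f$ can be written as $\frac12\Delta_Lh+f_{\cal O}$, with $f_{\cal O}\in\cal O$, with $h$ satisfying (\ref{gaugecond}), and with $\|h\|+\|f_{\cal O}\|'\le C\|f\|'$. The choice is linear in $f$ and continuous in $\theta$.}

\medskip\noindent
{\it Proof.} Split $f$ at $R\sim\eps^{3/2}$ and $R\sim\eps^{1/2}$ near each wall, and at $u_0^*$. Solve for each piece on its model. Multiply each solution by a cutoff equal to one on the support of that piece and of its term in $\cal O$. Near the walls, let the cutoffs vary linearly in $\log R$ over a factor $\eps^{1/8}$, suitably smoothed. Near $u_0^*$, let them vary over a length $\sqrt T$ in $u$. Their scaled derivatives are $o(1)$, and on their supports $g_\theta$ is $o(1)$-close to the relevant model. The sum therefore solves the problem with an error $o(1)\|f\|'$.

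Next consider the homogeneous solutions $e^{2Hu}{\bf k}$ and $(u-u_a^*)g$ of (\ref{ode}). Their gauge forms are nonzero multiples of $e^{2\alpha}du$ and $du$. The first changes only the first integral in (\ref{gaugecond}), and the second only the second. We add multiples of size $O(\omega(u_a^*)\|h\|)$ to achieve (\ref{gaugecond}), and cut them off at distance $\sqrt T$ from $u_a^*$. There they are $o(\omega)\|h\|$. On the inner side of zone $0$ this holds because $r^2$ falls faster than $r^{3/2}$. The total error is still $o(1)\|f\|'$, and a Neumann series removes it. $\Box$

\medskip

{\bf The exact solution:} For $g=g_\theta+h$ we solve
\begin{equation}\label{fixed}
\Ric(g)+\delta_g^*\Big(\beta_{g_\theta}h-\sum_ae_a\eps_a\chi'd\xi_0\Big)=\sum_a\Big(\lambda_aZ_a+\lambda_a'\zeta_2d\xi_0^2+\sum_{i\ge1}(c_{ai}\zeta_1+c_{ai}'\zeta_2)d\xi_i^2\Big),
\end{equation}
together with (\ref{gaugecond}). The unknowns are $h$ and the constants $e_a,\lambda_a,\lambda_a',c_{ai},c_{ai}'$.

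The tensor $\delta^*(\eps\chi'd\xi_0)$ differs from $\zeta_1d\xi_0^2$ by $O(\eps)$ in norm. So the linear part of (\ref{fixed}) is an $o(1)$ perturbation of the problem in Lemma 6. The nonlinear part has Lipschitz constant $o(1)$ on small balls, because $\sup\omega\to0$. The sum in Lemma 2 belongs to $\cal O$. The contraction principle therefore gives a solution, continuous in $\theta$, with
\[
\|h\|\le Ce^{-\delta T},\qquad (c,c')=-\theta+O(e^{-\delta T}).
\]
It is smooth by elliptic regularity. The map $\theta\mapsto\theta+(c,c')$ sends the ball $|\theta|\le\eta$ into itself. By Brouwer's theorem there is a $\theta$ with $c=c'=0$. We fix this $\theta$, and note that
\begin{equation}\label{ricsmall}
|\Ric(g)|\le C\eta\,\omega\varrho^{-2}.
\end{equation}

It remains to show that the other sources and the gauge term vanish. Let $V_a$ be $(\xi_0\chi)'d\xi_0$, cut off on $\frac12\le\xi_0\le1$. Then $Z_a'=\zeta_2d\xi_0^2-\delta^*V_a$ is bounded in local units. Equation (\ref{fixed}) becomes
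\begin{equation}\label{left}
\Ric(g)+\delta^*W=S,\qquad S=\sum_a(\lambda_aZ_a+\lambda_a'Z_a'),
\end{equation}
where $W$ differs from $\beta_{g_\theta}h$ only near the walls. In particular, $W$ satisfies (\ref{gaugecond}) and is $O(r^{-4})$.

\medskip\noindent
{\bf Lemma 7.} {\it For large $T$, $W=0$ and $S=0$.}

\medskip\noindent
{\it Proof.} The function $\sum b_i-\alpha$ is constant up to $o(1)$. We divide the volume element by a constant, so that it is $(1+o(1))e^{2\alpha}du\,dx$ in the necks. With this convention $\|\nabla W\|_2$ is unchanged by a constant rescaling of the metric, provided $W$ keeps its length. We may thus work in local units at each wall, and we measure $\lambda_a,\lambda_a'$ in those units. The tensors $Z_a$ and $Z_a'$ then have bounded $L^2$ norms. For $Z_a$ this follows from $|Z|\le C/M$ and $M\sim\eps^2$.

We first show that
\begin{equation}\label{hardy}
\int(\omega+1_{\rm zones})\,\varrho^{-2}|W|^2\le C\|\nabla W\|_2^2 .
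\end{equation}
On each torus in a neck, $\int e^{-2\alpha}|W|^2\le C\int|\nabla W|^2$. For the average of $W$, which is radial, this follows from $\sum K_i^2=H^2$. For the rest it is the Poincar\'e inequality, since $\Gamma$ is fine.

Near a wall we apply scalar inequalities to $|W|$. Integration in $\xi_0$ bounds its mean square on each torus with $\eps\le|\xi_0|\le1$. This suffices there, because $\int\omega\varrho^{-2}d\xi_0=O(1)$. In each cell we use the three-dimensional Hardy-Poincar\'e inequality
\[
\int R^{-9/4}|W|^2\le C\int R^{-1/4}|\nabla W|^2+C\eps^{-9/4}\int_{\eps\le|\xi_0|\le2\eps}|W|^2 ,
\]
multiplied by $\eps^{5/4}$. On the compact part of the core we use the ordinary Poincar\'e inequality. This proves (\ref{hardy}) for $g_\theta$. The change of connection from $g_\theta$ to $g$ is $o(\omega/\varrho)$ and can be absorbed.

Now put ${\cal B}(E,Y)=\int\langle E-\frac12(\tr E)g,\delta^*Y\rangle$. The contracted Bianchi identity and (\ref{left}) give ${\cal B}(\delta^*W,Y)={\cal B}(S,Y)$. Integration by parts gives
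\begin{align}
2{\cal B}(\delta^*W,W)&=\int|\nabla W|^2-\Ric(W,W),\label{B1}\\
2{\cal B}(\delta^*W,Y)&=\int\dv W\dv Y-2\Ric(W,Y)\qquad\text{if }dY=0.\label{B2}
\end{align}
The forms used below are $O(r)$, so there are no terms at infinity. By (\ref{ricsmall}), (\ref{hardy}) and (\ref{B1}),
\begin{equation}\label{energy}
\|\nabla W\|_2\le C\sum_a(|\lambda_a|+|\lambda_a'|).
\end{equation}

For each wall we use two closed test forms $Y_c=\varphi_aY_c^\circ$, $c=0,1$. The form $Y_0^\circ$ is $d\xi_0$, with its potential changed to $F$ for $R\le R_*$. The form $Y_1^\circ$ is $\big(\int_0^{\xi_0}e^{2\bar\alpha}\big)d\xi_0$, with its potential changed to zero for $R\le R_*$. Here $\bar\alpha$ is the continuous piecewise affine function given by the necks.

For $g_\theta$, we have $\dv Y_c^\circ=c$ exactly when $|\xi_0|\ge2\eps^{3/4}$. In the remaining layer the error is bounded, by the estimates in the proof of Lemma 2, except at $R\sim R_*$. There it is $O(\eps/R_*)$, on a set of measure $O(R_*^3/\eps^2)$. So its $L^2$ norm is $o(1)$.

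Moreover, $|Y_c^\circ|+\varrho|\nabla Y_c^\circ|\le Ce^{H|\xi_0|}$, and the choice of $\omega$ gives
\[
\int_{{\rm supp}\,\varphi_a}\omega\varrho^{-2}e^{2H|\xi_0|}\le C .
\]
Consequently $\|\dv Y_c^\circ-c\|_2=o(1)$ on the support of $\varphi_a$ for the metric $g$ as well. The same bound, with (\ref{ricsmall}) and (\ref{hardy}), makes the Ricci term in (\ref{B2}) $o(1)\|\nabla W\|_2$. Integrating the term $c\varphi_a\dv W$ by parts, we obtain
\[
2{\cal B}(\delta^*W,Y_c)=\int\big(\langle d\varphi_a,Y_c^\circ\rangle\dv W-c\langle d\varphi_a,W\rangle\big)+o(1)\|\nabla W\|_2 .
\]

The integral is supported in the zones. There we may replace $g$ by $g_\theta$, because $\omega e^{H|\xi_0|}=o(1)$. In a zone, $Y_c^\circ=({\rm const}+c\,e^{2\alpha}/2H)\,du$, so the integral is a combination of the two in (\ref{gaugecond}). These vanish, except for the second one in zone $0$. By (\ref{hardy}), that one is $O(e^{\alpha})\|\nabla W\|_2$, and $e^\alpha=o(1)$ there in the units of wall $1$. Hence
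\begin{equation}\label{small}
{\cal B}(S,Y_c)=o(1)\|\nabla W\|_2 .
\end{equation}

Only the sources of wall $a$ meet the support of $Y_c$. Since $F$ is harmonic,
\[
{\cal B}(Z_a,Y_0)=\int\chi_0|\nabla^2F|^2+o(1),\qquad {\cal B}(Z_a,Y_1)=0,\qquad {\cal B}(Z_a',Y_0)=O(1).
\]
The integral is a fixed positive multiple of $M/\ell_l\ell_s=\mu_a/4\pi$. On the support of $\zeta_2$, both $\nabla_0(Y_1)_0$ and $\dv Y_1$ equal $1+o(1)$. Since $\int\zeta_2\,d\xi_0=1$, we get ${\cal B}(\zeta_2d\xi_0^2,Y_1)=\frac12+o(1)$. Also ${\cal B}(\delta^*V_a,Y_1)=o(1)$, by (\ref{B2}) with $V_a$ in place of $W$. Indeed, $\dv V_a$ is bounded in $L^1$ and has integral zero, while $\dv Y_1=1+o(1)$ on its support. Thus ${\cal B}(Z_a',Y_1)=\frac12+o(1)$.

The matrix of these four pairings is triangular and uniformly invertible. By (\ref{small}), $\sum(|\lambda_a|+|\lambda_a'|)=o(1)\|\nabla W\|_2$. Together with (\ref{energy}) and (\ref{hardy}), this gives $S=0$ and $W=0$. $\Box$

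\medskip\noindent
{\it Proof of Theorem 1.} By (\ref{left}) and Lemma 7, $g$ is Ricci-flat. It is complete, being uniformly close to $g_\theta$. Beyond the last wall, $g_\theta$ is Kasner with exponents exactly $p$, and $h=O(r^{-3})$. Elliptic estimates give the decay of the derivatives. $\Box$

\medskip\noindent
{\it Proof of Theorem 2.} If $m=0$, apply Theorem 1 to the spatial exponents and take the product with time.

If $m>0$, apply Theorem 1 to all the exponents, with the time direction $x_t$ as a spectator. The metric is invariant under the translations and the reflection of $x_t$, so it has the form $V^2dx_t^2+g_\Sigma$. The same is true in the cases that need no walls. The circle of $x_t$ shrinks only on a compact set in the core, where it closes smoothly. That set gives the boundary of $\Sigma$, with $V=0$ and $dV\ne0$. After rescaling $t$, the metric $-V^2dt^2+g_\Sigma$ is the required black hole.

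Conversely, the lapse of a static vacuum solution is harmonic on $\Sigma$. If $m<0$, it tends to zero at infinity and vanishes on the boundary. The maximum principle then gives $V\equiv0$, a contradiction. $\Box$

\medskip

{\bf Interpretation in $4D$:} Two reductions of (\ref{LC}) are discussed in \cite{PdL}. The metric induced on a four-dimensional slice has $|g_{tt}|=\rho^{2m}$. In that reading, Theorem 2 says that a vacuum core exists exactly when the line source does not repel.

The Kaluza-Klein reduction instead gives a solution of the Einstein-scalar equations with $|g_{tt}|=\rho^{2m+w}$. Theorem 2 puts no restriction on $w$. For example, $m=0$ and $w<0$ give a repulsive naked line singularity in four dimensions. Its higher-dimensional far field nevertheless belongs to a smooth, geodesically complete vacuum spacetime.

We close with the limits of the result. The exponents are prescribed exactly, but the conicity and the periods are outputs of the construction, and we have not determined their full range. The direction $z$ is compact, and we make no claim about dynamical stability.

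\begin{thebibliography}{99}
\bibitem{PdL} J. Ponce de Leon, {\it Levi-Civita spacetimes in multidimensional theories}, arXiv:0904.3596.
\bibitem{ST} \"O. Sar{\i}o\u{g}lu and B. Tekin, Phys. Rev. D {\bf 79}, 087502 (2009), arXiv:0901.1242.
\bibitem{GP} J. B. Griffiths and J. Podolsk\'y, {\it The Linet-Tian solution with a positive cosmological constant in four and higher dimensions}, arXiv:1002.4115.
\bibitem{DKC} \"O. Delice, P. Kirezli and D. K. \c{C}iftci, {\it Higher dimensional cylindrical or Kasner type electrovacuum solutions}, arXiv:1205.5336.
\bibitem{BSW} K. A. Bronnikov, N. O. Santos and A. Wang, {\it Cylindrical systems in general relativity}, arXiv:1901.06561.
\bibitem{Myers} R. C. Myers, Phys. Rev. D {\bf 35}, 455 (1987).
\bibitem{KN} D. Korotkin and H. Nicolai, {\it A periodic analog of the Schwarzschild solution}, arXiv:gr-qc/9403029.
\bibitem{KWY} M. Khuri, G. Weinstein and S. Yamada, JHEP {\bf 12} (2020) 002, arXiv:2009.01999.
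\bibitem{KRWY} M. Khuri, M. Reiris, G. Weinstein and S. Yamada, {\it Gravitational solitons and complete Ricci flat Riemannian manifolds of infinite topological type}, arXiv:2204.08048.
\bibitem{ER} R. Emparan and H. S. Reall, Phys. Rev. D {\bf 65}, 084025 (2002).
\bibitem{Reiris} M. Reiris, {\it A classification theorem for static vacuum black holes}, I and II, arXiv:1806.00818, arXiv:1806.00819.
\bibitem{LZ} M. Li and R. Zhang, {\it On the structure and asymptotic geometry of gravitational instantons}, arXiv:2612.10407.
\bibitem{Ozuch} T. Ozuch, {\it Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.
\bibitem{BKL} V. A. Belinskii, I. M. Khalatnikov and E. M. Lifshitz, Adv. Phys. {\bf 19}, 525 (1970).
\bibitem{DHN} T. Damour, M. Henneaux and H. Nicolai, Class. Quantum Grav. {\bf 20}, R145 (2003).
\bibitem{HSVZ} H.-J. Hein, S. Sun, J. Viaclovsky and R. Zhang, J. Amer. Math. Soc. {\bf 35}, 123 (2022).
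\bibitem{Hintz} P. Hintz, {\it Black hole gluing in de Sitter space}, Comm. Partial Differential Equations {\bf 46}, 1280 (2021).
\bibitem{LR} P. G. LeFloch and L. Rozoy, {\it Schwarzschild-de Sitter space is not rigid}, arXiv:2611.31019.
\bibitem{DGGH} F. Dowker, J. P. Gauntlett, G. W. Gibbons and G. T. Horowitz, Phys. Rev. D {\bf 52}, 6929 (1995).
\bibitem{GL} R. Gregory and R. Laflamme, Phys. Rev. Lett. {\bf 70}, 2837 (1993).
\bibitem{LM} R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa {\bf 12}, 409 (1985).
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. {\bf 108}, 1063 (1957).
\bibitem{HHV} D. H\"afner, P. Hintz and A. Vasy, {\it Linear stability of slowly rotating Kerr black holes}, Invent. Math. {\bf 223}, 1227 (2021), arXiv:1906.00860.
\end{thebibliography}

\end{document}
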